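\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\diam}{{\Diamond}}
\newcommand{\br}{\breve}
\newcommand{\und}{\underline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
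\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}

\title[$p$-adic Borel extension via the maximum principle]{$p$-adic Borel extension for local Shimura varieties via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oswal and Pappas that morphisms from punctured polydisks to local Shimura varieties, and more generally to moduli spaces of $p$-adic shtukas with one leg, extend over the punctures. The proof applies the maximum principle to period matrices and does not use the theory of de Rham or crystalline local systems. It also works over fields that are not discretely valued, such as $\BC_p$, and with parameters in an arbitrary base. Brody hyperbolicity over such fields follows.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
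\tableofcontents

\section{Introduction}

\subsection{The general set-up}
A holomorphic map from a punctured polydisk to a complex Shimura variety of neat level has no essential singularities: by a theorem of Borel \cite{Borel}, it extends to a map from the polydisk to the Baily-Borel compactification. Oswal-Shankar-Zhu-Patel \cite{OSZP} found a $p$-adic analogue for Shimura varieties of abelian type, and also for Rapoport-Zink spaces, where no compactification is needed. Bakker-Oswal-Shankar-Yao \cite{BOSY} later treated arbitrary Shimura varieties at large primes.

Rapoport-Zink spaces belong to the class of \emph{local Shimura varieties}, predicted in \cite{RV} and constructed in \cite{SW} by means of $p$-adic shtukas. Oswal-Pappas \cite{OP} proved the extension theorem for this whole class, and indeed for all moduli spaces of shtukas with one leg. These $p$-adic results rest on relative $p$-adic Hodge theory and require a discretely valued ground field.

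In this paper we deduce the theorem of Oswal-Pappas from Hadamard's three circles inequality.

\subsection{Main results}
Let $(G,[b],\{\mu\})$ be local shtuka data with reflex field $E$, let $K\subset G(\BQ_p)$ be a compact open subgroup, and let $\Sht_K=\Sht_{(G,b,\mu,K)}$ be the moduli space of shtukas over $\Spd(\br E)$ (see \S\ref{ss:sht}). For minuscule $\mu$, this is the diamond of the local Shimura variety $\CM_{G,b,\mu,K}$. Let $F$ be any complete non-archimedean extension of $\br E$. Write $\BB_F$ for the closed unit disk over $F$, and $\BB_F^\times$ for the complement of its origin.

\begin{theorem}\label{mainIntro}
For all $s,s'\geq 0$, each morphism $(\BB_F^{\times s}\times\BB_F^{s'})^\diam\to\Sht_K$ over $\Spd(\br E)$ has a unique extension to $(\BB_F^{s+s'})^\diam$. If $\mu$ is minuscule, each morphism $\BB_F^{\times s}\times\BB_F^{s'}\to\CM_{G,b,\mu,K}$ of adic spaces over $\br E$ has a unique extension to $\BB_F^{s+s'}$.
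\end{theorem}

For $F$ finite over $\br E$, this is \cite[Thm.~1.2.1, Thm.~3.1.1]{OP}. We obtain it from the statement that, for an arbitrary base $X$, morphisms from $\BB^\times\times X$ to $\Sht_K$ extend to $\BB\times X$ (Theorem \ref{mainThm}). For smooth rigid $X$, such an extension was obtained in \cite[Cor.~3.1.3]{OP} near each classical point. We also get:

\begin{theorem}\label{Brody}
If $Y$ is a smooth, geometrically irreducible rational curve over $F$, then each morphism $Y^\diam\to\Sht_K$ over $\Spd(\br E)$ factors through $\Spd(F)$.
\end{theorem}

Since $F$ is arbitrary, the two theorems answer the first question of \cite[\S4]{OP}.

\subsection{Discussion of the proofs}
The proof in \cite{OP} extends the local system underlying the shtuka by means of the $p$-adic Riemann-Hilbert correspondence and its logarithmic version \cite{LZ}, \cite{DLLZ}. It shows that the extension is crystalline by Shimizu's monodromy theorem \cite{Sh} and the pointwise criterion of Guo-Yang \cite{GY}. It then builds a framing, and matches it with the given one by computing Galois invariants of period rings. Diao-Yao \cite{DY} have since proved a general extension theorem for pointwise crystalline local systems, which gives another route to the first of these steps; it relies on a study of logarithmic isocrystals.

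We use none of these results, nor the rigid analytic Riemann existence theorem. Our inputs are the construction of the tower $(\Sht_K)_K$, basic facts on perfectoid spaces, and the Gauss norms $|\cdot|_\rho$, $0<\rho<1$, on the ring $B$ of Fargues-Fontaine.

Choose an embedding $G\subset\SL_n$. A geometric point of $\Sht_K$ is then a coset $gK$, where the \emph{period matrix} $g\in G(B[1/t])$ satisfies $b\phi(g)=g$. So a morphism from a punctured disk is a multivalued function $g(x)$ with monodromy in $K$. As $K$ is profinite, the three circles inequality holds for such functions, and we argue as follows.
\begin{itemize}
\item \emph{The function $g$ is bounded.} The supremum of $|t^Ng|_\rho$ on $|x|=r$ is log-convex in the pair $(\rho,r)$, where $N$ clears the poles. The Frobenius equation controls it as $\rho\to1$, and convexity then gives a bound independent of $r$.
\item \emph{It is uniformly continuous modulo $K$.} For small $\eta$, the matrix $g(x)^{-1}g(x+\eta)$ is close to $K$ on $|x|=1$, by compactness. By the maximum principle on the twice punctured disk, it is close to $K$ everywhere.
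\item \emph{It extends by continuity.} For a strictly totally disconnected perfectoid space $S$, each $S$-point of the disk is a limit of $S$-points of the punctured disk. Taking limits defines the extension on such $S$, and hence as a morphism of $v$-sheaves.
\end{itemize}

Several ingredients are borrowed. The description of the infinite level by period matrices is due to Scholze-Weinstein \cite{SW13}, \cite{SW}. Norm estimates in that description were recently used by Yang \cite{Yang} for a different purpose, to prove that certain local Shimura varieties are Stein. Convexity in $\rho$ is a standard tool in \cite{KL} and \cite{FF}, and letting $\rho\to1$ along a Frobenius orbit is how one shows that Frobenius eigenvectors in $B$ lie in $B^+$, cf.\ \cite[\S4.1]{FF}. Comparing a function with its translates, so as to carry a modulus of continuity inward from the boundary, is a classical device of complex analysis. The short argument for uniqueness is the one in \cite{OP}.

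\subsection{Organization}
Section \ref{s:pre} lists the foundational facts that we use and restates the definition of the moduli spaces in terms of matrices. Section \ref{s:thms} contains the proofs, the main one being in \S\ref{mainProof}. Section \ref{s:questions} raises two questions.

\section{Definitions and preliminaries}\label{s:pre}

\subsection{General assumptions and notation}\label{ss:not}
Our terminology for perfectoid spaces and $v$-sheaves follows \cite{SW} and \cite{Sch}. Let $C$ be a completed algebraic closure of $\br E$, with $|p|=1/p$. Its tilt $C^\flat$ carries the absolute value $|a|=|a^\sharp|$, and we fix a pseudo-uniformizer $\varpi\in C^\flat$. A perfectoid space $S$ over $C^\flat$ has an untilt $S^\sharp$ over $C$, and so lies over $\Spd(\br E)$. All morphisms and products of $v$-sheaves are over $\Spd(\br E)$ unless another base is shown.

By a \emph{point} of $S$ we mean a morphism $z:\Spa(\Omega,\CO_\Omega)\to S$, where $\Omega$ is a complete algebraically closed extension of $C^\flat$ with a real absolute value extending that of $C^\flat$. If $S$ is affinoid, its points up to equivalence form the Berkovich spectrum, a compact Hausdorff quotient of $|S|$. The norm of a matrix is the maximum of the norms of its entries.

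We call a function $u\geq0$ of one or more positive real variables \emph{log-convex} if $u(v^\theta v'^{1-\theta})\leq u(v)^\theta u(v')^{1-\theta}$ for $0<\theta<1$. This property is preserved by products, positive powers, suprema and pointwise limits. On an open interval it implies continuity.

We need two general facts.
\begin{itemize}
\item[(P1)] A torsor under a profinite group over an affinoid perfectoid space is affinoid perfectoid. It is the inverse limit of its finite \'etale quotients, and the functions on these quotients are dense in its ring of functions. A rigid affinoid in characteristic $p$ has the same finite \'etale covers as its completed perfection. (\cite[\S6, Lem.~10.13, Lem.~15.6]{Sch}.)
\item[(P2)] A quasi-compact quasi-separated perfectoid space is \emph{strictly totally disconnected} if each of its \'etale covers, and in particular each open cover, has a section. Such spaces are affinoid and form a basis of the $v$-topology (\cite[\S7]{Sch}). Hence a morphism of $v$-sheaves is the same as a natural transformation between their restrictions to these spaces.
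\end{itemize}

\subsection{Moduli of shtukas and local Shimura varieties}\label{ss:sht}
Local shtuka data consist of a connected reductive group $G$ over $\BQ_p$, a conjugacy class $\{\mu\}$ of geometric cocharacters, with field of definition $E$, and a class $[b]\in B(G,\mu^{-1})$. Fix a representative $b\in G(\br\BQ_p)$. We take the following from \cite[Lect.~19, Lect.~20, \S23.3]{SW}; the sign convention for $\mu$ will play no role.

For $S=\Spa(R,R^+)$ affinoid perfectoid over $C^\flat$, let $\CY_{(0,\infty)}(S)$ be the locus $p[\varpi]\neq0$ in $\Spa W(R^+)$; for general $S$ it is defined by gluing. Its quotient by the Frobenius $\phi$ is the Fargues-Fontaine curve $X_{FF,S}$. Both contain $S^\sharp$ as a Cartier divisor. Descending the trivial $G$-torsor by $b\phi$ gives a $G$-torsor $\CE^b$ on $X_{FF,S}$.

The $S$-points of the infinite level space $\Sht_\infty$ are the isomorphisms
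\[
\alpha:\CE^1|_{X_{FF,S}-S^\sharp}\xrightarrow{\ \sim\ }\CE^b|_{X_{FF,S}-S^\sharp}
\]
which are meromorphic along $S^\sharp$ and bounded by $\mu$. The last condition means that the $S$-point of the $B_{\rm dR}$-affine Grassmannian $\Gr_G$ defined by $\alpha$ lies in the Schubert variety $\Gr_{G,\leq\mu}$. This is a closed subsheaf of $\Gr_G$ (\cite[Prop.~19.2.3]{SW}), and it is proper over $\Spd(\br E)$.

The morphism $\Sht_\infty\to\Gr_{G,\leq\mu}$ is a $\und{G(\BQ_p)}$-torsor over an open subsheaf, and
\[
\Sht_K=\Sht_\infty/\und K .
\]
When $K$ is the group of $\BZ_p$-points of a smooth model of $G$ with connected fibers, $\Sht_K$ is the moduli space of framed shtukas used in \cite{OP}, by \cite[Prop.~23.3.1]{SW}. Locally for the $v$-topology on the open subsheaf above, $\Sht_K$ is a disjoint union of copies of the base. Hence $\Sht_K$ is separated over $\Spd(\br E)$. By (P2), applied successively to the layers of a tower of finite \'etale covers, $\und K$-torsors over a strictly totally disconnected $S$ are trivial. For such $S$ we therefore have
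\[
\Sht_K(S)=\Sht_\infty(S)/\und K(S),\qquad \und K(S)=C^0(|S|,K).
\]

For minuscule $\mu$, the local Shimura variety is the smooth rigid analytic space over $\br E$ with $\CM_{G,b,\mu,K}^\diam=\Sht_K$ (\cite[Def.~24.1.3]{SW}).

\subsection{$p$-adic period rings}\label{ss:rings}
Set $B(S)=\Gamma(\CY_{(0,\infty)}(S),\CO)$. Suppose that $S=\Spa(R,R^+)$ is affinoid. The elements of the subring $B^{\rm bd}(S)=W(R^+)[1/(p[\varpi])]$ are the series $f=\sum_{i\gg-\infty}[a_i]p^i$ with $(a_i)$ bounded in $R$. For $0<\rho<1$ and a point $z$ of $S$, put
\[
|f(z)|_\rho=\sup_i|a_i(z)|\rho^i,\qquad \|f\|_\rho=\sup_z|f(z)|_\rho .
\]
Each $f\mapsto|f(z)|_\rho$ is a \emph{multiplicative} non-archimedean seminorm, and $B(S)$ is the Fr\'echet completion of $B^{\rm bd}(S)$ for the norms $\|\cdot\|_\rho$ (\cite[\S1.4, \S1.6]{FF}, \cite[\S4.1, \S5.1]{KL}, \cite[\S II.1]{FS}). The following properties are evident on $B^{\rm bd}(S)$, and so hold on $B(S)$:
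\begin{itemize}
\item[(B1)] $|\phi(f)(z)|_{\rho^p}=|f(z)|_\rho^p$;
\item[(B2)] $z\mapsto|f(z)|_\rho$ is continuous on the Berkovich spectrum of $S$;
\item[(B3)] $\rho\mapsto\|f\|_\rho$ is log-convex.
\end{itemize}

Let $t=\log[\epsilon]\in B(\Spa C^\flat)$ be Fontaine's element. It satisfies $\phi(t)=pt$, and its divisor on $\CY_{(0,\infty)}(S)$ is $\sum_{j\in\BZ}\phi^j(S^\sharp)$ (\cite[\S II.2]{FS}). The number $|t(z)|_\rho$ is positive and independent of $z$. So the seminorms extend to $B(S)[1/t]$, and (B2) still holds there. We omit the subscript $\rho$ when $\rho=1/p$.

\subsection{Shtukas and period matrices}
Choose a faithful representation of $G$ and a $K$-stable lattice in it, and add the inverse of the determinant character. This gives a closed embedding $G\subset\SL_n$ with $K\subset\SL_n(\BZ_p)$. Let $N\geq0$ be an integer bounding the absolute values of the weights of $\mu$ in this representation.

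\begin{proposition}\label{matrices}
For $S$ affinoid perfectoid over $C^\flat$, the set $\Sht_\infty(S)$ is identified, functorially in $S$, with a closed subset of $t^{-N}\Mat_n(B(S))$. Its elements satisfy $\det(g)=1$ and $b\phi(g)=g$, and $\und K(S)$ acts by right multiplication.
\end{proposition}

\begin{proof}
After pull-back to $\CY_{(0,\infty)}(S)$, a meromorphic isomorphism $\alpha$ is the same as an element $g\in G(B(S)[1/t])$ with $b\phi(g)=g$. Suppose that $\alpha$ is bounded by $\mu$, so that at each point of $S$ the poles of $g$ have order at most $N$. If $t^mg\in\Mat_n(B(S))$ with $m>N$, then $t^mg$ vanishes at all points of $S^\sharp$, hence on $S^\sharp$, as perfectoid rings are uniform. The same holds on each $\phi^j(S^\sharp)$, so $t^mg$ is divisible by $t$. Thus $t^Ng\in\Mat_n(B(S))$.

The conditions $g\in G(B(S)[1/t])$ and $b\phi(g)=g$ define a closed subset $\CP(S)$ of $t^{-N}\Mat_n(B(S))$. Let $g_j\in\Sht_\infty(S)$ converge to $g_\infty\in\CP(S)$, and let $\Pi$ be the profinite set $\BN\cup\{\infty\}$. The family $(g_j)_{j\in\Pi}$ is a uniform limit of locally constant families, so it defines an element of $\CP(S\times\und\Pi)$. The locus where this element is bounded by $\mu$ is closed and contains the dense subset $|S|\times\BN$. Hence $g_\infty\in\Sht_\infty(S)$.
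\end{proof}

\section{Statements and proofs}\label{s:thms}

\subsection{$p$-adic Borel extension}
Write $\BB=\BB_{\br E}$ and $\BB^\times=\BB^\times_{\br E}$. In \S\ref{mainProof} we prove:

\begin{theorem}\label{mainThm}
Let $X$ be a small $v$-sheaf over $\Spd(\br E)$. Each morphism $a^\times:\BB^{\times\diam}\times X\to\Sht_K$ has a unique extension $a:\BB^\diam\times X\to\Sht_K$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainIntro}]
Fill in the $s$ punctures one at a time, each time taking for $X$ the diamond of the product over $F$ of the other factors. This proves the first assertion. The second follows because the diamond functor is fully faithful on smooth rigid analytic spaces over $F$ (\cite[Prop.~10.2.3]{SW}).
\end{proof}

\subsection{$p$-adic Brody hyperbolicity}
The parameter space $X$ makes this a formal consequence of Theorem \ref{mainThm}.

\begin{proof}[Proof of Theorem \ref{Brody}]
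Let $f:Y^\diam\to\Sht_K$ be given. Since $Y^\diam\to\Spd(F)$ is a surjection of $v$-sheaves, we must show that the two pull-backs of $f$ to $(Y\times_FY)^\diam$ agree. For this we may take $F$ algebraically closed. Then $Y$ is open in $\BP^1_F$, and $f$ extends to $\BP^1_F$ by Theorem \ref{mainIntro}. It is therefore enough to treat $Y=\BA^1_F$.

By Theorem \ref{mainThm}, the morphism $(x,y)\mapsto f(y/x)$ on $\BB^{\times\diam}\times Y^\diam$ extends to a morphism $h$ on $\BB^\diam\times Y^\diam$. The identity $h(x,xy)=f(y)$ holds for $x\neq0$, hence everywhere by uniqueness. Setting $x=0$ gives $f(y)=h(0,0)$.
\end{proof}

\subsection{The proof of the extension theorem}\label{mainProof}
Uniqueness in Theorem \ref{mainThm} can be checked on a cover of $X$, so let $X=V$ be affinoid perfectoid over $C^\flat$. Then $\BB^\diam\times V$ is the diamond of the closed unit disk over $V^\sharp$. The punctured disk is dense in it, since the sections $p^j$ converge pointwise to the zero section. As $\Sht_K$ is separated, two extensions agree on a closed subsheaf containing the punctured disk, and so they are equal.

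Uniqueness over all bases shows that extensions constructed over a $v$-cover of $X$ descend. For existence we may therefore also assume that $X=V=\Spa(R,R^+)$ is affinoid perfectoid over $C^\flat$. Let
\[
\BD_V=\Spa\bigl(R\langle x^{1/p^\infty}\rangle,R^+\langle x^{1/p^\infty}\rangle\bigr)
\]
be the perfectoid disk over $V$, in characteristic $p$, and let $\BD_V^\times$ be the locus $x\neq0$. The rule $x\mapsto x^\sharp$ defines a morphism $\BD_V^\times\to\BB^{\times\diam}\times V$. We compose it with $a^\times$ and pull back $\Sht_\infty\to\Sht_K$. By Proposition \ref{matrices}, this gives a $\und K$-torsor and a period matrix,
\[
T\to\BD_V^\times,\qquad g\in t^{-N}\Mat_n(B(T)),
\]
with $\det(g)=1$, $b\phi(g)=g$, and $g(z\gamma)=g(z)\gamma$ for $\gamma\in K$. Let $T_1\subset T$ be the affinoid on which $|x|=1$.

\medskip

{\bf A) Three circles:} The three lemmas of this section share the following setting. Let $\Omega$ be a complete algebraically closed extension of $C^\flat$, and let $w\in\CO_\Omega[x]$ be monic of positive degree. (We will take $w=x$ or $w=x(x+\eta)$.) Let $Z$ be a torsor under a profinite group over the locus $w\neq0$ in $\BD_\Omega$. For $f\in B(Z)[1/t]$, $0<\rho<1$ and $0<r\leq1$, put
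\[
\|f\|_{\rho,r}=\sup\{\,|f(z)|_\rho\ :\ z\text{ is a point of }Z\text{ with }|w(z)|=r\,\}.
\]
This is finite, since the points in question lie in an affinoid.

\begin{lemma}\label{circles}
\begin{itemize}
\item[i)] For $f\in B(Z)$, the function $(\rho,r)\mapsto\|f\|_{\rho,r}$ is log-convex.
\item[ii)] Let $f\in B(Z)[1/t]$ and fix $\rho$. If $\|f\|_{\rho,r}$ is bounded in $r$, then $\|f\|_{\rho,r}\leq\|f\|_{\rho,1}$ for all $r$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Fix $r_0\in|\Omega^\times|$ with $r_0<1$, and let $Z_0\subset Z$ be the affinoid $|w|\geq r_0$. It suffices to consider $r\in[r_0,1]$. We claim that, for each $a\in\CO(Z_0)$, the function $\|a\|_r=\sup_{|w(z)|=r}|a(z)|$ is log-convex in $r$.

Let $U$ be the locus $|w|\geq r_0$ in the rigid analytic unit disk over $\Omega$. As $w$ is monic, it defines a finite flat morphism from $U$ to the annulus $A$ of radii $r_0$ and $1$. By (P1), each finite quotient of $Z_0$ is the completed perfection of a finite \'etale cover $U'$ of $U$. Let $a\in\CO(U')$, and let $\lambda^d+e_1\lambda^{d-1}+\cdots+e_d$ be its characteristic polynomial over $\CO(A)$, where $e_i=\sum_{m\in\BZ}c_{i,m}w^m$. At a point of $A$, the roots of this polynomial are the values of $a$ on the fiber, and their largest absolute value is $\max_i|e_i|^{1/i}$. Therefore
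\[
\|a\|_r=\max_{i,m}\,(|c_{i,m}|r^m)^{1/i},
\]
which is log-convex. By (P1), the $p$-power roots of such elements $a$ are dense in $\CO(Z_0)$, and the claim follows.

For $f=\sum_i[a_i]p^i\in B^{\rm bd}(Z_0)$ we have $\|f\|_{\rho,r}=\sup_i\|a_i\|_r\,\rho^i$, which is log-convex in $(\rho,r)$ by the claim. Since $B^{\rm bd}(Z_0)$ is dense in $B(Z_0)$, this proves (i).

ii) We may multiply $f$ by a power of $t$ and assume $f\in B(Z)$. By (i),
\[
\|f\|_{\rho,r}\leq\|f\|_{\rho,1}^{1-1/m}\,\|f\|_{\rho,r^m}^{1/m}
\]
for all $m\geq2$. Now let $m\to\infty$.
\end{proof}

{\bf B) Bounding the period matrix:} The Frobenius equation supplies the boundedness required in Lemma \ref{circles} (ii).

\begin{lemma}\label{frobenius}
If $h\in t^{-N}\Mat_n(B(Z))$ satisfies $b\phi(h)=h$, then $\|h\|_{\rho,r}\leq\|h\|_{\rho,1}$ for all $\rho$ and $r$.
\end{lemma}

\begin{proof}
Put $P=t^Nh$, so that $\phi(P)=p^Nb^{-1}P$. Choose an integer $e\geq0$ such that $p^eb^{-1}$ has integral entries. By (B1),
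\[
\|P\|_{\rho,r}^p=\|\phi(P)\|_{\rho^p,r}\leq\rho^{-pe}\,\|P\|_{\rho^p,r}.
\]
With $\rho_j=p^{-1/p^j}$, induction on $j$ gives $\|P\|_{\rho_j,r}\leq(p^{ej}\|P\|_{1/p,r})^{1/p^j}$. Hence $\limsup_j\|P\|_{\rho_j,r}\leq1$ for each fixed $r$.

Now fix $\rho$ and $r$. For $j$ so large that $\rho_j>\rho^2$, Lemma \ref{circles} (i) gives
\[
\|P\|_{\rho,r}^2\leq\|P\|_{\rho^2/\rho_j,\,1}\cdot\|P\|_{\rho_j,\,r^2}.
\]
Letting $j\to\infty$, we obtain $\|P\|_{\rho,r}^2\leq\|P\|_{\rho^2,1}$. This bound is independent of $r$, so Lemma \ref{circles} (ii) applies.
\end{proof}

Let $M(\rho)$ be the supremum of $|g(z)|_\rho$ on the affinoid $T_1$, and put $M=M(1/p)$. We apply Lemma \ref{frobenius}, with $w=x$, to the fiber $T_v$ of $T$ over each point $v$ of $V$. Since $g^{-1}$ is the adjugate of $g$, we get
\begin{equation}\label{bounded}
|g(z)|_\rho\leq M(\rho),\qquad |g(z)^{-1}|\leq M^{n-1}
\end{equation}
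for all $\rho$ and all points $z$ of $T$.

\medskip

{\bf C) Uniform continuity:} For a matrix $Q$ over $B[1/t]$ and a point $z$, set
\[
\delta(Q(z))=\min_{\gamma\in K}|Q(z)-\gamma|.
\]
By (B2) and the compactness of $K$, this is continuous in $z$. It also satisfies a maximum principle.

\begin{lemma}\label{distance}
Let $Q\in\Mat_n(B(Z)[1/t])$ be such that $|Q(z)|$ is bounded on $Z$, and let $\eps>0$. If $\delta(Q(z))\leq\eps$ whenever $|w(z)|=1$, then $\delta(Q(z))\leq\eps$ for all points $z$ of $Z$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset K$ be a set of representatives for the finitely many cosets of the open normal subgroup $\{\gamma\in K:|\gamma-1|\leq\eps\}$. For $u\geq\eps$, put
\[
\psi(u)=\prod_{\gamma\in\Sigma}\max(u,|\gamma-\gamma_0|),
\]
where $\gamma_0\in K$. This does not depend on $\gamma_0$, because $|\gamma-\gamma_0|=|\gamma_0^{-1}\gamma-1|$ and each factor depends only on the coset of $\gamma_0^{-1}\gamma$. One factor equals $u$, so $\psi$ is strictly increasing.

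Given $z$, choose $\gamma_0\in K$ closest to $Q(z)$. The ultrametric inequality gives
\begin{equation}\label{ultra}
|Q(z)-\gamma|=\max\bigl(\delta(Q(z)),|\gamma-\gamma_0|\bigr)\qquad\text{for all }\gamma\in K.
\end{equation}

Suppose that $\delta_0=\delta(Q(z_0))>\eps$ for some $z_0$. For each $\gamma\in\Sigma$, choose an entry $f_\gamma$ of $Q-\gamma$ with $|f_\gamma(z_0)|=|Q(z_0)-\gamma|$. The product $f=\prod_{\gamma\in\Sigma}f_\gamma$ is bounded on $Z$. By multiplicativity and \eqref{ultra}, we have $|f(z)|\leq\psi(\eps)$ whenever $|w(z)|=1$, whereas $|f(z_0)|=\psi(\delta_0)>\psi(\eps)$. This contradicts Lemma \ref{circles} (ii).
\end{proof}

\begin{proposition}\label{uniform}
For each $\eps>0$ there is $r_\eps>0$ such that, for all points $(z,z')$ of $T\times_VT$,
\[
|x(z)-x(z')|\leq r_\eps\quad\Longrightarrow\quad\delta\bigl(g(z)^{-1}g(z')\bigr)\leq\eps .
\]
\end{proposition}

\begin{proof}
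If $x(z)=x(z')$, then $z'=z\gamma$ with $\gamma\in K$, so $\delta(g(z)^{-1}g(z'))=0$. In the Berkovich spectrum of the affinoid $T_1\times_VT_1$, the locus $\delta(g(z)^{-1}g(z'))\geq\eps$ is compact, so $|x(z)-x(z')|$ has a positive lower bound on it. Hence there is $r_\eps>0$ for which the implication holds on $T_1\times_VT_1$. We show that the same $r_\eps$ works everywhere.

Let $(z_0,z_0')$ be an $\Omega$-valued point of $T\times_VT$, over the point $v$ of $V$, such that $\eta=x(z_0')-x(z_0)$ satisfies $|\eta|\leq r_\eps$. As we are in characteristic $p$, the translation $\tau:x\mapsto x+\eta$ is an automorphism of $\BD_\Omega$. Put
\[
w=x(x+\eta),\qquad Z=T_v\times_{\BD_\Omega}\tau^*T_v .
\]
Then $Z$ is a $\und{K\times K}$-torsor over the locus $w\neq0$. Its points are the pairs $(z,z')$ of points of $T_v$ with $x(z')=x(z)+\eta$. The matrix $Q=g(z)^{-1}g(z')$ is bounded on $Z$ by \eqref{bounded}. Where $|w|=1$, both $z$ and $z'$ lie in $T_1$, so $\delta(Q)\leq\eps$ there. By Lemma \ref{distance}, we have $\delta(Q)\leq\eps$ on all of $Z$, and in particular at $(z_0,z_0')$.
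\end{proof}

{\bf D) Extending by continuity:} By (P2), it suffices to construct $a$ on strictly totally disconnected spaces $S$ over $V$, naturally in $S$.

We first define a metric on the relevant part of $\Sht_K(S)$. Put
\[
\CH(S)=\{h\in\Sht_\infty(S)\ :\ \|h\|_\rho\leq M(\rho)\text{ for all }\rho\}.
\]
By (B3), a sequence in $B(S)$ which is bounded for every $\|\cdot\|_\rho$ and Cauchy for $\|\cdot\|=\|\cdot\|_{1/p}$ is Cauchy for every $\|\cdot\|_\rho$. Together with Proposition \ref{matrices}, this shows that $\CH(S)$ is complete for the metric $\|h-h'\|$. The group $\und K(S)$ acts on $\CH(S)$ by isometries. Its orbits are closed, because $\und K(S)$ is complete and $\|\gamma-\gamma'\|\leq\|h^{-1}\|\,\|h\gamma-h\gamma'\|$. So the distance $d$ between orbits makes
\[
\CH(S)/\und K(S)\subset\Sht_K(S)
\]
a complete metric space. Pull-back along a morphism $S'\to S$ does not increase $d$.

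The $S$-points of the disk are the elements $y\in\CO^+(S^\sharp)$, and those of the punctured disk are the nowhere vanishing ones. Let $y$ be nowhere vanishing, and let $h\in\Sht_\infty(S)$ lift $a^\times(y)$. For an $\Omega$-valued point $z$ of $S$, choose $\xi\in\CO_\Omega$ with $\xi^\sharp=y(z)$. Then $\xi$ and $h(z)$ define a point $\tilde z$ of $T$, over the image of $z$ in $V$, with
\[
g(\tilde z)=h(z),\qquad |x(\tilde z)|=|y(z)|.
\]
In particular $h\in\CH(S)$, by \eqref{bounded}.

Write $y\sim_ry'$ if, at each point $z$ of $S$, either $y(z)=y'(z)$ or both $|y(z)|$ and $|y'(z)|$ are at most $r$. This is an equivalence relation on $\CO^+(S^\sharp)$. We claim that, for nowhere vanishing $y$ and $y'$,
\begin{equation}\label{cauchy}
y\sim_{r_\eps}y'\quad\Longrightarrow\quad d\bigl(a^\times(y),a^\times(y')\bigr)\leq2M\eps .
\end{equation}
Indeed, let $h$ and $h'$ be lifts. At each point $z$ we have $\delta(h(z)^{-1}h'(z))\leq\eps$: the left side is zero if $y(z)=y'(z)$, and otherwise Proposition \ref{uniform} applies to the two associated points of $T$. So the open sets $\{|h^{-1}h'-\gamma|<2\eps\}$, for $\gamma\in K$, cover the Berkovich spectrum, and their preimages cover $S$. A section of this cover gives a locally constant $\gamma\in\und K(S)$ with $\|h^{-1}h'-\gamma\|\leq2\eps$. Then $\|h'-h\gamma\|\leq2M\eps$, as claimed.

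Finally, let $y\in\CO^+(S^\sharp)$ be arbitrary, and let $j\geq1$. The open cover of $S$ by $\{|y|\geq|p^j|\}$ and $\{|y|\leq|p^j|\}$ has a section. So $S$ is the disjoint union of two open subspaces, one contained in each of these sets. Let $y_j$ be equal to $y$ on the first and to $p^j$ on the second. Then $y_j$ vanishes nowhere, and $y_j\sim_{p^{-j}}y$. By \eqref{cauchy} and completeness, the limit
\[
a(y):=\lim_{j\to\infty}a^\times(y_j)\ \in\ \CH(S)/\und K(S)\subset\Sht_K(S)
\]
exists, and it is the same for all sequences $(y_j)$ with these two properties. Both properties are preserved by pull-back along $S'\to S$, so $a$ is natural in $S$. If $y$ vanishes nowhere we may take $y_j=y$, so $a(y)=a^\times(y)$. Thus $a$ is a morphism $\BB^\diam\times V\to\Sht_K$ extending $a^\times$, and Theorem \ref{mainThm} is proved. \qed

\section{Further questions}\label{s:questions}

\begin{itemize}
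\item[1)] Oswal-Pappas also prove, by a separate argument, that morphisms to $\Sht_K$ from smooth quasi-projective varieties with finite geometric fundamental group are constant when $F$ is finite over $\br E$ (\cite[Thm.~1.2.3]{OP}). We have not treated that statement. Does the maximum principle give it over an arbitrary $F$?

\item[2)] Lemma \ref{frobenius} uses that the Frobenius matrix $b$ is constant. Is there a substitute for it on a global Shimura variety, where the isocrystal varies? This could be a step towards removing the assumption of a discrete valuation from \cite{OSZP} and \cite{BOSY}.
\end{itemize}

\end{document}
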